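# Uniform Localization Is Dense for Limit-Periodic Schrödinger Operators

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Schrödinger operators in $\ell^2(\mathbb Z)$ generated by continuous sampling along an aperiodic homeomorphism of a totally disconnected compact space, such as a minimal translation of an infinite procyclic group. Every sampling function can be changed by at most $\varepsilon$ so that all operators in the family have uniformly localized eigenfunctions with decay rate $(\frac14-o(1))\varepsilon^2$. The constant $\frac14$ is optimal. In contrast, uniform localization never occurs for continuous sampling along a minimal torus translation, and it is not dense among limit-periodic potentials on $\mathbb Z^d$ when $d\ge4$. We also show that the spectral type of a limit-periodic operator can vary over the hull and need not be pure.

## Introduction

A quantum particle with initial state $\psi$ is in the state $e^{-itH}\psi$ at time $t$. If $H$ has pure point spectrum, the particle stays near its starting point, but this alone gives no quantitative bound. The strongest bounds come from uniformly localized eigenfunctions (ULE): all eigenfunctions lie below translates of a single exponential.

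How often does this happen? The main result of Gan's thesis [16, Theorem 2.38], obtained with Damanik [10], provides one sampling function with ULE across the hull. The function is large, and the underlying procyclic group must satisfy a growth restriction called condition $\mathscr A$. We prove the following.

- On every infinite procyclic group, ULE across the hull holds for a dense set of sampling functions. A perturbation of small size $\varepsilon$ produces the decay rate $\kappa\varepsilon^2$, for any $\kappa<\frac14$. The same is true for every aperiodic totally disconnected system (Theorem 2.1).
- No potential of norm $\varepsilon$ has ULE with a rate above $\varepsilon^2/4$ (Theorem 3.1).
- Denseness fails on tori, where ULE never occurs, and on $\mathbb Z^d$ for $d\geq4$ (Theorems 3.2 and 3.3).
- The spectral type of a limit-periodic family can depend on the phase, and it can be mixed (Theorems 4.1 and 4.2).

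These results answer Problems 1, 2 and 3 of [16, Chapter 3], as well as the question on positive Lyapunov exponents that closes that chapter. Problem 4 of [16] and denseness in dimensions two and three are not settled here.

## 1 An Invitation to Uniform Localization

This section fixes notation and records two elementary tools. Standard facts about ergodic Schrödinger operators can be found in [8].

### 1.1 Dynamically Defined Schrödinger Operators

For bounded $V:\mathbb Z\to\mathbb R$, let $H^V=\Delta+V$, where $(\Delta\psi)(n)=\psi(n+1)+\psi(n-1)$. If $T$ is a homeomorphism of a compact Hausdorff space $\Omega$ and $f\in C(\Omega,\mathbb R)$, then $H_{f,\omega}$ denotes the operator with potential $f(T^n\omega)$.

We call $(\Omega,T)$ *admissible* if $\Omega$ is totally disconnected and $T$ has no periodic points. In this case the locally constant functions are dense in $C(\Omega,\mathbb R)$. Minimal translations of infinite procyclic groups, which generate the limit-periodic potentials, are admissible. So is every minimal homeomorphism of a Cantor set.

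**Definition 1.1.** A self-adjoint operator in $\ell^2(\mathbb Z^d)$ has *ULE* with rate $r>0$ and constant $C$ if it has an orthonormal basis of eigenfunctions $\varphi_j$ with
$$|\varphi_j(n)|\le Ce^{-r|n-m_j|}$$
for suitable centers $m_j\in\mathbb Z^d$.

This notion is due to del Rio, Jitomirskaya, Last and Simon [13]. Each $\varphi_j$ has at least half of its mass in a ball of fixed radius about $m_j$. By Bessel's inequality, the number of eigenfunctions with a given center is therefore uniformly bounded. Hence, for $r'<r$,
$$\sum_j|\varphi_j(x)\varphi_j(y)|\le C'e^{-r'|x-y|}.\tag{1.1}$$
In particular, $\sup_t|\langle\delta_x,e^{-itH}\delta_y\rangle|\le C'e^{-r'|x-y|}$.

### 1.2 Finite Intervals and Blocks

Intervals in $\mathbb Z$ are finite, $|\Lambda|$ is the number of sites of $\Lambda$, and $H_\Lambda=H^V_\Lambda$ is the restriction of $H^V$ to $\Lambda$. The transfer matrix is
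$$A_N^{E,V}=S(E-V(N))\cdots S(E-V(1)),\qquad S(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.$$
Up to sign, its entries are $\det(H_\Lambda-E)$ for $\Lambda=[1,N],[2,N],[1,N-1],[2,N-1]$. We write $\mathcal N_\Lambda(E,\delta)$ for the number of eigenvalues of $H_\Lambda$ in $[E-\delta,E+\delta]$.

**Lemma 1.2.** *Cut $\Lambda$ into two intervals and replace $H_\Lambda$ by the direct sum of the two restrictions. Then $\mathcal N_\Lambda(E,\delta)$ changes by at most $2$. For continuous $F$, the trace $\operatorname{tr}F(H_\Lambda)$ changes by at most the total variation of $F$ on $[-2-\|V\|_\infty,2+\|V\|_\infty]$.*

*Proof.* The difference of the two matrices has one positive and one negative eigenvalue, so their eigenvalue counting functions differ by at most $1$. For the trace, integrate by parts. □

The next statement is the standard marker lemma of symbolic dynamics.

**Lemma 1.3.** *Let $(\Omega,T)$ be admissible and $R\in\mathbb N$. There is a clopen set $M$ such that, for every $\omega$, the markers $\{n:T^n\omega\in M\}$ divide $\mathbb Z$ into blocks $[n_i,n_{i+1})$ of lengths between $R$ and $2R$.*

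*Proof.* Cover $\Omega$ by clopen sets $U_1,\dots,U_p$ with $U_i\cap T^nU_i=\emptyset$ for $0<|n|<R$. Put $M_0=\emptyset$ and
$$M_i=M_{i-1}\cup\Big(U_i\setminus\bigcup_{|n|<R}T^nM_{i-1}\Big).$$
The markers of $M=M_p$ are at least $R$ apart, and every integer is at distance less than $R$ from one of them. □

A locally constant function displays only finitely many words on the blocks. Replacing each word by a prescribed word of the same length gives another locally constant function. The same applies to disjoint intervals of fixed length placed around the markers.

## 2 Uniform Localization

### 2.1 Earlier Work and the Main Result

Pöschel [26] constructed limit-periodic potentials with ULE by a KAM scheme at large coupling. Damanik and Gan extended this to the whole hull, in one dimension [10] and in higher dimensions [11]. Chulaevsky [5] obtained uniform localization for other deterministic potentials at large coupling. Jitomirskaya and Kachkovskiy [20] treated monotone, and thus discontinuous, functions on the circle at all couplings.

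The known denseness results concern weaker properties. Damanik and Gorodetski [12] proved that pure point spectrum at one prescribed phase is dense. Avila and Damanik [3] proved that a generic $V\in\ell^\infty(\mathbb Z)$ has pure point spectrum with exponentially decaying eigenfunctions. Neither result gives uniform bounds on the eigenfunctions.

**Theorem 2.1** (Denseness of Uniform Localization)**.** *For every $\kappa\in(0,\frac14)$ there is $\varepsilon_0>0$, depending only on $\kappa$, with the following property. Let $(\Omega,T)$ be admissible, $f\in C(\Omega,\mathbb R)$ and $0<\varepsilon\le\varepsilon_0$. Then there is $g\in C(\Omega,\mathbb R)$ with $\|g-f\|_\infty\le\varepsilon$ such that every $H_{g,\omega}$ has ULE with rate $\kappa\varepsilon^2$ and a constant independent of $\omega$.*

**Remark 2.2.** (1) By (1.1), dynamical localization holds uniformly in $\omega$. The Lyapunov exponent is at least $\kappa\varepsilon^2$ at every energy; see the end of Section 3.1.

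(2) For procyclic groups, "dense" cannot be replaced by "generic", because singular continuous spectrum is generic [16, Theorem 2.18].

(3) The shift on the Stone–Čech compactification $\beta\mathbb Z$ is admissible, since it factors onto every $\mathbb Z/q\mathbb Z$. Thus ULE is also dense in $\ell^\infty(\mathbb Z)$.

The proof uses two perturbations. The first, of size almost $\varepsilon$, makes regularized determinants grow on all intervals and at all energies. The second, of much smaller size $\rho$, keeps the spectra of disjoint intervals apart. We begin with the second.

### 2.2 Separated Potentials

For an interval $J$, let
$$\operatorname{sep}_V(J)=\min\big\{\operatorname{dist}(\sigma(H^V_\Lambda),\sigma(H^V_{\Lambda'})):\Lambda,\Lambda'\subset J\text{ disjoint nonempty intervals}\big\},$$
with value $\infty$ if $|J|\le1$. It decreases as $J$ grows, and a perturbation $W$ changes it by at most $2\|W\|_\infty$.

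**Definition 2.3.** Let $0<\rho<1$. A potential $V$ is *$\rho$-separated* if $\operatorname{sep}_V(J)\ge\rho|J|^{-144}$ for all $J$. It is *weakly $\rho$-separated* if every $J$ contains a site whose removal leaves (at most two) intervals $J'$ with $\operatorname{sep}_V(J')\ge\rho|J|^{-144}$.

If only single sites $\Lambda,\Lambda'$ are considered, separation is Pöschel's distality condition [26]. Separation of finite-volume spectra is also the mechanism in [5].

**Lemma 2.4.** *For any $V$, $J$ and $r>0$, there is $W:J\to[-r,r]$ with $\operatorname{sep}_{V+W}(J)\ge r|J|^{-6}$.*

*Proof.* Take the $W(n)$ independent and uniform on $[-r,r]$. Wegner's estimate [1, Chapter 4] states that
$$\mathbb P\big(\operatorname{dist}(E,\sigma(H^{V+W}_\Lambda))<\delta\big)\le|\Lambda|\delta/r.$$
Conditioning on $W|_{\Lambda'}$, we see that the spectra of two disjoint intervals are closer than $\delta$ with probability at most $|J|^2\delta/r$. There are fewer than $|J|^4$ pairs. Take $\delta=r|J|^{-6}$. □

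**Proposition 2.5.** *Let $(\Omega,T)$ be admissible, $f$ locally constant and $0<\rho<1$. There is a continuous $g$ with $\|g-f\|_\infty\le\rho$ such that all the potentials $g(T^n\omega)$ are $\rho$-separated.*

*Proof.* For $k\ge0$ put
$$R_k=2^{2^k},\qquad r_k=\rho R_k^{-36}.\tag{2.1}$$
Starting from $f_0=f$, we construct locally constant functions $f_{k+1}$ such that $\|f_{k+1}-f_k\|_\infty\le r_k$, and $\operatorname{sep}(J)\ge8r_{k+1}$ for every $\omega$ whenever $|J|\le R_k$.

Choose markers whose blocks have lengths between $2R_k$ and $4R_k$. Apply Lemma 2.4 with size $r_k/2$ to each word of $f_k$ on a block. Every block now has separation at least $\delta=\frac12r_k(4R_k)^{-6}$. Next apply the lemma with size $\delta/4$ to the words on the disjoint intervals $[n-R_k,n+R_k)$, where $n$ is a marker. The blocks retain separation $\delta/2$, and the new intervals have separation at least
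$$\tfrac14\delta(2R_k)^{-6}=2^{-21}r_kR_k^{-12}\ge8r_{k+1}.$$
Every $J$ with $|J|\le R_k$ lies in an interval of one of these two kinds, which completes the step.

Let $g=\lim f_k$. Then $\|g-f\|_\infty\le\rho$ and $\|g-f_{k+1}\|_\infty\le2r_{k+1}$. So $g$ satisfies $\operatorname{sep}(J)\ge r_{k+1}=\rho R_k^{-72}$ for $|J|\le R_k$. If $|J|\ge2$, the least such $k$ has $R_k\le|J|^2$. □

Separation yields a deterministic Wegner estimate. From now on, $\alpha=1/288$.

**Lemma 2.6.** *There is an absolute constant $C_0$ such that every weakly $\rho$-separated potential satisfies*
$$\mathcal N_\Lambda(E,\delta)\le C_0\big((\delta/\rho)^\alpha|\Lambda|+|\Lambda|^{1/2}\big)\qquad\text{for all }\Lambda,\ E\text{ and }\delta>0.$$

*Proof.* Let $b=\lfloor\min\{(\rho/(3\delta))^\alpha,|\Lambda|^{1/2}\}\rfloor$. If $b<2$, the bound $\mathcal N_\Lambda\le|\Lambda|$ suffices. Otherwise cut $\Lambda$ into pieces of length $b$, and collect these into groups of $b$ consecutive pieces. The last piece and the last group may be shorter.

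Since $\rho b^{-288}>2\delta$, at most three pieces in a group have spectrum in $[E-\delta,E+\delta]$: the one containing the removed site and one on each side of it. By Lemma 1.2,
$$\mathcal N_\Lambda(E,\delta)\le3b\Big(\frac{|\Lambda|}{b^2}+1\Big)+\frac{2|\Lambda|}b=\frac{5|\Lambda|}b+3b.\qquad\square$$

### 2.3 Growth of Transfer Matrices

The constant $\frac14$ comes from the following proposition.

**Proposition 2.7.** *For $\kappa\in(0,\frac14)$ and $0<\varepsilon\le\varepsilon_0(\kappa)$, there is a random sequence $W(n)=W_0(n)-t$ with these properties.*

*(i) We have $|W(n)|\le\varepsilon$. The real random variable $t$ has a bounded density and is independent of $W_0$.*

*(ii) For every $K$ there is $N_0$ such that $\mathbb E\log\|A_N^{E,V+W}\|\ge\kappa\varepsilon^2N$ whenever $N\ge N_0$ is even and $V,E$ are real with $\|V\|_\infty+|E|\le K$.*

We bound growth from below by entropy. This idea goes back to Furstenberg [15] and was used for non-stationary products in [17] and [4]. To get the sharp constant, we couple the signs of $W_0$ in pairs and give $t$ a truncated Cauchy law.

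We write $h$ for differential entropy and $\mathcal I$ for mutual information; see [7] for their basic properties. Matrices act on the slope $y_1/y_2$ of a vector by Möbius transformations. For $w$ in the upper half-plane $\mathbb C_+$, the Cauchy law $\mathcal C_w$ has density $\pi^{-1}\operatorname{Im}w\,|x-w|^{-2}$. If $F$ is a real rational function mapping $\mathbb C_+$ into itself, then
$$t\sim\mathcal C_w\quad\Longrightarrow\quad F(t)\sim\mathcal C_{F(w)}.\tag{2.2}$$
Indeed, Poisson's formula gives $\mathbb Ee^{i\xi F(t)}=e^{i\xi F(w)}$ for $\xi>0$.

The first lemma is the usual shrinking of Weyl disks.

**Lemma 2.8.** *Let $\theta>0$ and $y_1,\dots,y_{2m}\in\mathbb R$. Any two points $w,w'$ in the image of $\mathbb C_+$ under $S(y_{2m}+i\theta)\cdots S(y_1+i\theta)$ satisfy*
$$\frac{|w-w'|}{\sqrt{\operatorname{Im}w\operatorname{Im}w'}}\le\theta^{-1}(1+2\theta)^{1-m}.$$

*Proof.* Write $w=u_{2m+1}/u_{2m}$, where $u_{k+1}=(y_k+i\theta)u_k-u_{k-1}$ and $u_1/u_0\in\mathbb C_+$. The numbers $c_k=\operatorname{Im}(u_{k+1}\bar u_k)$ satisfy $c_0>0$ and $c_k-c_{k-1}=\theta|u_k|^2$. Thus
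$$c_{k+1}-c_{k-1}=\theta(|u_k|^2+|u_{k+1}|^2)\ge2\theta c_k\ge2\theta c_{k-1},$$
and so $c_{2m}\ge\theta(1+2\theta)^{m-1}(|u_1|^2+|u_2|^2)$. Define $u'_k$ and $c'_k$ likewise for $w'$. By constancy of the Wronskian, the quotient to be estimated equals $|u_2u_1'-u_1u_2'|/\sqrt{c_{2m}c'_{2m}}$. Now use the Cauchy–Schwarz inequality. □

For $s=\pm1$, let
$$D_s=\begin{pmatrix}1&\varepsilon s\\\varepsilon s&1+\varepsilon^2\end{pmatrix},\qquad\text{so that}\qquad S(x'-\varepsilon s)S(x+\varepsilon s)=S(x')D_sS(x).\tag{2.3}$$

**Lemma 2.9.** *Let $0<\varepsilon,\eta\le1$. Let $s$ be a fair sign and $z$ an independent real random variable whose law is within $\eta$ of some Cauchy law in total variation. Then, with an absolute constant $C$,*
$$\mathcal I(s;D_sz)\ge(1-C(\varepsilon+\eta))\varepsilon^2.$$

*Proof.* The matrix $D_{-1}^{-1}D_1$ has trace $2+4\varepsilon^2=2\cosh a$, where $a=2\operatorname{arsinh}\varepsilon$. Diagonalizing it gives $Q,Q'\in\mathrm{SL}(2,\mathbb R)$ with
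$$D_s=Q'\operatorname{diag}(e^{sa/2},e^{-sa/2})\,Q\qquad(s=\pm1).$$
By (2.2), the law of $Qz$ is within $\eta$ of some $\mathcal C_w$. Moving a diagonal factor from $Q'$ to $Q$, we may assume $|w|=1$. Put $u=\log|Qz|$. Then $\phi=\tanh(u+sa)$ is a function of $D_sz$.

The number $\zeta=(Qz-i)/(Qz+i)$ has modulus one and real part $\tanh u$. Hence $\tanh^2u=\frac12(1+\operatorname{Re}\zeta^2)$. If $Qz$ had exactly the law $\mathcal C_w$, we would get $\mathbb E\zeta^2=\big(\frac{w-i}{w+i}\big)^2\le0$, because $|w|=1$. Therefore $\mathbb E\tanh^2u\le\frac12+\eta$. Since $\tanh'=1-\tanh^2$, Taylor's formula gives
$$\mathbb E\phi^2\le\tfrac12+\eta+O(a),\qquad\mathbb E(s\phi)\ge a\big(\tfrac12-\eta-O(a)\big).$$
By the inequalities of Pinsker and Cauchy–Schwarz,
$$\mathcal I(s;D_sz)\ge\tfrac12\mathbb E\big(\mathbb E[s\mid\phi]^2\big)\ge\frac{(\mathbb E(s\phi))^2}{2\,\mathbb E\phi^2}\ge\frac{a^2}4\big(1-O(a+\eta)\big).\qquad\square$$

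*Proof of Proposition 2.7.* Since $\kappa<\frac14$ is arbitrary, it suffices to obtain $|W|\le\varepsilon+\varepsilon^{5/4}$ in (i) and the lower bound $\kappa\varepsilon^2N-O(\log N)$ in (ii).

Put $\theta=\varepsilon^{3/2}$ and $m=\lceil\varepsilon^{-7/4}\rceil$. Let $t$ have the law $\mathcal C_{i\theta}$ conditioned on $|t|\le\varepsilon^{5/4}$. This law is within $\varepsilon^{1/4}$ of $\mathcal C_{i\theta}$ in total variation. Let $s_1,s_2,\dots$ be fair signs and let $Y_0$ be uniform on the unit disk in $\mathbb R^2$, with all these variables independent. Set
$$W(2j-1)=-\varepsilon s_j-t,\qquad W(2j)=\varepsilon s_j-t.$$
With $x_n=E-V(n)$ and $Y_j=A_{2j}^{E,V+W}Y_0$, formula (2.3) reads
$$Y_j=S(x_{2j}+t)\,D_{s_j}\,S(x_{2j-1}+t)\,Y_{j-1}.$$
Let $z_j$ be the slope of $S(x_{2j-1}+t)Y_{j-1}$. It is independent of $s_j$.

*Step 1: entropy increments.* The conditional entropy $h_j=h(Y_j\mid t)$ is finite, since the conditional densities are uniformly bounded and supported in a fixed disk. Transfer matrices preserve area, and the signs are independent of $t$. Hence, for $i<j$,
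$$h_j-h_i=\mathcal I\big((s_{i+1},\dots,s_j);(Y_j,t)\big)\ge0.$$
Fix $j>m$ and write $\mathbf s=(s_{j-m},\dots,s_{j-1})$. The data processing inequality gives
$$h_j-h_{j-1}\ge\mathcal I(s_j;D_{s_j}z_j),\qquad h_{j-1}-h_{j-1-m}\ge\mathcal I(\mathbf s;z_j).\tag{2.4}$$

*Step 2: given $\mathbf s$, the law of $z_j$ is almost Cauchy.* In this step and the next, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $V$, $E$ and $j$.

Fix $Y_0$ and all the signs. Then $z_j=F(t)$, where $F$ is a real rational function mapping $\mathbb C_+$ into itself. By (2.2), its law is within $\varepsilon^{1/4}$ of $\mathcal C_{F(i\theta)}$. The last $2m$ one-step matrices in the formula for $F$ involve only the signs in $\mathbf s$. Since $\theta m\ge\varepsilon^{-1/4}$, Lemma 2.8 shows that changing $Y_0$ and the other signs moves $F(i\theta)$ by a hyperbolic distance $o(1)$. This moves $\mathcal C_{F(i\theta)}$ by $o(1)$ in total variation, as one sees by sending $F(i\theta)$ to $i$ with a real affine map. Averaging, we find that the law of $z_j$ given any value of $\mathbf s$ is within $o(1)$ of a Cauchy law.

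*Step 3: a dichotomy.* Suppose $h_{j-1}-h_{j-1-m}\le(m+1)\varepsilon^2$. Then $\mathcal I(\mathbf s;z_j)=o(1)$. By Pinsker's inequality, the law of $z_j$ is within $o(1)$ of its conditional law for some value of $\mathbf s$. It is therefore within $o(1)$ of a Cauchy law. Lemma 2.9 and (2.4) now give $h_j-h_{j-1}\ge4\kappa\varepsilon^2$, provided $\varepsilon\le\varepsilon_0(\kappa)$.

So for every $j>m$, either $h_j-h_{j-1}\ge4\kappa\varepsilon^2$ or $h_j-h_{j-1-m}\ge4\kappa\varepsilon^2(m+1)$. By induction,
$$h_n\ge h_0+4\kappa\varepsilon^2(n-m)\qquad(n\ge0).$$

*Step 4: from entropy to growth.* We have $|Y_n|\le e^{Cn}$ with $C=C(K)$. The function $\max(1,|y|)^{-2}$ has integral $\pi+2\pi Cn$ over this disk. Gibbs' inequality thus yields
$$h_n\le\log(\pi+2\pi Cn)+2\,\mathbb E\log^+|Y_n|\le\log(\pi+2\pi Cn)+2\,\mathbb E\log\|A_{2n}^{E,V+W}\|.$$
Together with Step 3, this gives the required bound for $N=2n$. □

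We now remove the randomness. Concatenating potentials whose average growth is positive is a device of Avila [2]. Define two regularizations of $\log|x|$:
$$\Psi_\rho(x)=\log\max(|x|,\rho^2),\qquad\Phi_\rho(x)=\log\max(|x|-\rho,\rho^2).$$
We say that $V$ has *$(\gamma,\rho)$-growth* on a compact interval $I\subset\mathbb R$, with constant $C_1$, if
$$\operatorname{tr}\Phi_\rho(H^V_\Lambda-E)\ge\gamma|\Lambda|-C_1\qquad\text{for all intervals }\Lambda\text{ and all }E\in I.\tag{2.5}$$

**Proposition 2.10.** *Let $\kappa\in(0,\frac14)$ and $0<\varepsilon\le\varepsilon_0(\kappa)$. Let $(\Omega,T)$ be admissible, $f$ locally constant and $I$ compact. For every sufficiently small $\rho$, there is a locally constant $g_0$ with $\|g_0-f\|_\infty\le\varepsilon$ such that all the potentials $g_0(T^n\omega)$ have $(\kappa\varepsilon^2,\rho)$-growth on $I$, with a common constant.*

*Proof.* Take $W$ from Proposition 2.7 for some $\kappa'\in(\kappa,\frac14)$. Write $\gamma=\kappa\varepsilon^2$ and $\kappa'\varepsilon^2=\gamma+5\beta$. All estimates below are uniform over $E\in I$ and $\|V\|_\infty\le\|f\|_\infty$. The spectra of the matrices $H^{V+W}_\Lambda-E$ lie in a fixed interval $[-K',K']$. Let $v_\rho$ be the variation of $\Phi_\rho$ there.

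Let $\Lambda=[1,N]$. The entries of the transfer matrix are determinants, so Lemma 1.2 gives
$$\log\|A_N^{E,V+W}\|\le\operatorname{tr}\Psi_\rho(H_\Lambda^{V+W}-E)+C_\rho.$$
Moreover, $\Psi_\rho-\Phi_\rho\to0$ in $L^1[-K',K']$ as $\rho\to0$. The variable $t$ shifts all eigenvalues and has a bounded density. So for small $\rho$ and all $N$,
$$\mathbb E\operatorname{tr}(\Psi_\rho-\Phi_\rho)(H^{V+W}_\Lambda-E)\le\beta N.$$
Fix any such $\rho$, and then an even $N$ so large that
$$\mathbb E\operatorname{tr}\Phi_\rho(H_\Lambda^{V+W}-E)\ge(\gamma+3\beta)N+v_\rho.$$

Divide a long interval $B$ into pieces of length $N$ and a remainder. Put independent copies of $W$ on the pieces and zero on the remainder. By Lemma 1.2 and Chebyshev's inequality, for each $E$ the probability that
$$\operatorname{tr}\Phi_\rho(H_B^{V+W}-E)<(\gamma+2\beta)|B|$$
tends to zero, uniformly, as $|B|\to\infty$. Apply this to a finite $\beta\rho^2$-net of $I$, and note that $\Phi_\rho$ is $\rho^{-2}$-Lipschitz. We obtain an integer $R\ge v_\rho/\beta$ such that, for $|B|\ge R$ and every $V$, some realization of $W$ satisfies
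$$\operatorname{tr}\Phi_\rho(H_B^{V+W}-E)\ge(\gamma+\beta)|B|\ge\gamma|B|+v_\rho\qquad\text{for all }E\in I.$$

Take the blocks of Lemma 1.3 and add such a realization to each word of $f$. This defines $g_0$. Any interval consists of whole blocks and at most two pieces of length at most $2R$. So (2.5) follows from Lemma 1.2. □

### 2.4 Denseness of Uniform Localization

Growth and separation together imply localization. The final step of the proof is the two-box argument of multiscale analysis [14], started at a maximum of the eigenfunction as in [5].

**Proposition 2.11.** *Suppose $V_0$ has $(\gamma,\rho)$-growth on $I$ with constant $C_1$. Let $V$ be weakly $\rho$-separated with $\|V-V_0\|_\infty\le\rho$, and let*
$$0<r<\gamma':=\gamma-C_0\alpha^{-1}\rho^\alpha.$$

*(a) If $\operatorname{sep}_V([-n,n])\ge\rho n^{-288}$ for all large $n$, then $H^V$ has pure point spectrum in $I$, with exponentially decaying eigenfunctions.*

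*(b) If $V$ is $\rho$-separated, then (a) applies. Moreover, every eigenfunction $\psi$ with eigenvalue in $I$ satisfies $|\psi(n)|\le C\|\psi\|_\infty e^{-r|n-m|}$ for some $m$, where $C$ depends only on $\gamma,\rho,r,C_1$.*

*Proof.* Fix $E\in I$ and $r'\in(r,\gamma')$. Corresponding eigenvalues of $H_\Lambda=H^V_\Lambda$ and $H^{V_0}_\Lambda$ differ by at most $\rho$. Hence $\operatorname{tr}\Psi_\rho(H_\Lambda-E)\ge\gamma|\Lambda|-C_1$. If $\operatorname{dist}(E,\sigma(H_\Lambda))\ge\eta$ with $0<\eta\le\rho^2$, Lemma 2.6 gives
$$\begin{aligned}\log|\det(H_\Lambda-E)|&=\operatorname{tr}\Psi_\rho(H_\Lambda-E)-\int_\eta^{\rho^2}\mathcal N_\Lambda(E,\delta)\frac{d\delta}\delta\\&\ge\gamma'|\Lambda|-C_1-C_0|\Lambda|^{1/2}\log(1/\eta).\end{aligned}\tag{2.6}$$

Call a site $x$ *$\ell$-resonant* if the spectrum of one of the intervals
$$\Lambda_-=[x-\ell,x-1],\qquad\Lambda_+=[x+1,x+\ell],\qquad\Lambda=[x-\ell,x+\ell]$$
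comes within $\ell^{-1000}$ of $E$. Suppose $x$ is not $\ell$-resonant, and let $G=(H_\Lambda-E)^{-1}$. By Cramer's rule and (2.6),
$$|G(x,x\pm\ell)|=\frac{|G(x,x)|}{|\det(H_{\Lambda_\pm}-E)|}\le\tfrac12e^{-r'(\ell+1)}$$
for $\ell\ge\ell_0(\gamma,\rho,r',C_1)$. So every solution of $H^V\psi=E\psi$ satisfies
$$|\psi(x)|\le e^{-r'(\ell+1)}\max_\pm|\psi(x\pm(\ell+1))|.\tag{2.7}$$

Let $\psi\ne0$ be a polynomially bounded solution, and choose $m$ with $\psi(m)\ne0$. By (2.7) and the hypothesis of (a), there is $\ell_1\ge\ell_0$ such that, for $\ell\ge\ell_1$,
$$m\text{ is }\ell\text{-resonant}\quad\text{and}\quad\operatorname{sep}_V([m-2\ell^3,m+2\ell^3])>2\ell^{-1000}.\tag{2.8}$$
Consequently, no $x$ with $2\ell<|x-m|\le\ell^3$ is $\ell$-resonant.

Given $y$ with $n=|y-m|$ large, take $\ell=\lceil\sqrt n\rceil$. Starting at $y$, we can apply (2.7) successively $\lfloor(n-2\ell)/(\ell+1)\rfloor$ times. This gives
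$$|\psi(y)|\le e^{-r'(n-3\ell-1)}\max_{|x-m|\le2n}|\psi(x)|.\tag{2.9}$$
Thus $\psi$ decays exponentially. The spectral measures are carried by the energies that admit a nonzero polynomially bounded solution, so (a) follows.

In case (b), the hypothesis of (a) clearly holds. For an eigenfunction $\psi$, choose $m$ with $|\psi(m)|=\|\psi\|_\infty$. By (2.7), $m$ is $\ell$-resonant for every $\ell\ge\ell_0$. The second part of (2.8) holds beyond a threshold that depends only on $\rho$. Hence $\ell_1$ is uniform, and (2.9) gives the stated bound. □

*Proof of Theorem 2.1.* Choose $\kappa'<\frac14$ and $\beta\in(0,\frac12)$, depending only on $\kappa$, with $\kappa'(1-2\beta)^2>\kappa$. Put $\gamma=\kappa'(1-2\beta)^2\varepsilon^2$ and $I=\{E:|E|\le\|f\|_\infty+2+\varepsilon\}$.

Approximate $f$ within $\beta\varepsilon$ by a locally constant function. Apply Proposition 2.10 to it, with $\kappa'$ and $(1-2\beta)\varepsilon$ in place of $\kappa$ and $\varepsilon$. In doing so, take $\rho\le\beta\varepsilon$ so small that $\gamma-C_0\alpha^{-1}\rho^\alpha>\kappa\varepsilon^2$. Apply Proposition 2.5 to the resulting $g_0$ to obtain $g$.

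Then $\|g-f\|_\infty\le\varepsilon$, and $I$ contains the spectrum of every $H_{g,\omega}$. Proposition 2.11(b) with $r=\kappa\varepsilon^2$ completes the proof. □

## 3 Obstructions to Uniform Localization

We now examine the decay rate, the hypothesis on $\Omega$, and the dimension in Theorem 2.1.

### 3.1 The Optimal Decay Rate

**Theorem 3.1** (Optimal Rate)**.** *If $V\in\ell^\infty(\mathbb Z)$ and $H^V$ has ULE with rate $r$, then $r\le\frac14\|V\|_\infty^2$.*

Taking $f=0$ shows that Theorem 2.1 fails for every $\kappa>\frac14$. The proof is an elementary form of the sum rule of Killip and Simon [22].

*Proof.* Let $z=E+i\eta$ with $\eta>0$, and let $\Lambda=[1,N]$. Denote by $G$, $G^+$ and $G_\Lambda$ the resolvents at $z$ of $H^V$ and of its restrictions to $[1,\infty)$ and $\Lambda$. Two applications of the resolvent identity give
$$G(0,N+1)=G(0,0)\,G_\Lambda(1,N)\,G^+(N+1,N+1).$$
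The two diagonal entries have imaginary part at least $\eta/(\|H^V\|+|z|)^2$. Also, $|G_\Lambda(1,N)|=|\det(H_\Lambda-z)|^{-1}$. Bounding the left side by (1.1), we obtain, for $r'<r$,
$$\log|\det(H_\Lambda-E-i\eta)|\ge r'N-C_\eta,\tag{3.1}$$
locally uniformly in $E$.

Integrate against the semicircle law $d\nu=\frac1{2\pi}\sqrt{4-E^2}\,dE$ on $[-2,2]$. Its potential $U(x)=\int\log|x-E|\,d\nu(E)$ equals $\frac{x^2}4-\frac12$ on $[-2,2]$ and is smaller than this elsewhere on $\mathbb R$. By Dini's theorem, $\int\log|x-E-i\eta|\,d\nu(E)\to U(x)$ locally uniformly as $\eta\to0$. Finally,
$$\operatorname{tr}U(H_\Lambda)\le\tfrac14\operatorname{tr}H_\Lambda^2-\tfrac N2\le\tfrac N4\|V\|_\infty^2.$$
Divide by $N$, and let $N\to\infty$, $\eta\to0$ and $r'\to r$, in that order. □

For the family in Theorem 2.1 and any ergodic measure, (3.1) shows that the Lyapunov exponent satisfies $L(E+i\eta)\ge\kappa\varepsilon^2$. Upper semicontinuity then gives $L(E)\ge\kappa\varepsilon^2$ for all real $E$, as claimed in Remark 2.2.

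### 3.2 Quasi-Periodic Potentials

Periodic points obviously prevent ULE across $\Omega$. Total disconnectedness cannot be dropped either.

**Theorem 3.2** (Quasi-Periodic Potentials)**.** *Let $T$ be a minimal translation of a finite-dimensional torus $\Omega$, and let $f\in C(\Omega,\mathbb R)$. Then no $H_{f,\omega}$ has ULE.*

*Proof.* Suppose one of them does. Han [18] proved that, for minimal $T$ and continuous $f$, ULE at one phase implies ULE at all phases with common constants. Eigenvalues in one dimension are simple. Let $\mathcal P_\omega$ be the set of eigenprojections of $H_{f,\omega}$. Distinct elements of $\mathcal P_\omega$ are at norm distance $1$.

We claim that $\mathcal P_\omega$ depends uniformly continuously on $\omega$ in the Hausdorff distance. If not, there are phases $\omega_k,\omega_k'$ whose distance tends to zero, and normalized eigenfunctions $\varphi_k$ of $H_{f,\omega_k}$ whose projections stay away from $\mathcal P_{\omega_k'}$. Since $T$ is an isometry, we may assume that each $\varphi_k$ has center $0$. Along a subsequence, $\omega_k,\omega'_k\to\omega$ and $\varphi_k\to\varphi$ in $\ell^2$, where $\varphi$ is an eigenfunction of $H_{f,\omega}$.

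Expand $\varphi$ in the eigenbasis of $H_{f,\omega_k'}$. At least half of its mass lies on the boundedly many eigenfunctions with centers in a fixed interval. So one of these, $\varphi_k'$, has $|\langle\varphi,\varphi_k'\rangle|\ge c>0$. A subsequence of $\varphi'_k$ converges in $\ell^2$ to an eigenfunction of $H_{f,\omega}$ that is not orthogonal to $\varphi$. By simplicity it is a multiple of $\varphi$, a contradiction. This proves the claim.

Now take a path $\omega(t)$, $0\le t\le1$. By the claim, the eigenprojections can be labeled continuously along it, and all centers $m_j(t)$ stay within a common distance of $m_j(0)$. The eigenvalues $E_j(t)$ are continuous and, being simple, never cross.

The integrated density of states $k$ is continuous. By unique ergodicity and ULE, at every phase
$$k(E)=\lim_{n\to\infty}\frac1{2n}\operatorname{tr}\big(\chi_{[-n,n]}\,\chi_{(-\infty,E]}(H_{f,\omega})\big)=\lim_{n\to\infty}\frac{\#\{i:|m_i|\le n,\ E_i\le E\}}{2n}.$$
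Hence $k(E_j(t))$ is independent of $t$. The spectrum is the support of $dk$, so it meets each level set of $k$ in at most two points. Thus $E_j(t)$ is constant.

Since $\Omega$ is path connected, one energy is an eigenvalue at every phase. This produces an atom of $dk$, contradicting the continuity of $k$. □

### 3.3 Higher Dimensions

Taking tensor products in Theorem 2.1, one can approximate every bounded potential $V_1(n_1)+\dots+V_d(n_d)$ on $\mathbb Z^d$ by potentials with ULE. In particular, there are arbitrarily small limit-periodic potentials with ULE in every dimension. Denseness is nevertheless false in general.

**Theorem 3.3** (Failure of Denseness)**.** *Let $d\ge4$. For every sufficiently large $q$, there are a $q\mathbb Z^d$-periodic potential $V$ and $\varepsilon>0$ such that $\Delta+V+W$ does not have ULE for any real $W$ with $\|W\|_\infty<\varepsilon$.*

It is well known that topological invariants obstruct localized bases; see Ludewig and Thiang [25]. Our task is to realize a nonzero invariant by a scalar potential.

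*Proof. Step 1: the invariant.* Let $\mathcal A_N$ be the algebra of operators on $\ell^2(\mathbb Z^d)\otimes\mathbb C^N$ whose entries $A(x,y)$ are $O((1+|x-y|)^{-p})$ for every $p$. By Jaffard's theorem [19], it is closed under inversion and holomorphic functional calculus. Fix a translation-invariant mean on $\mathbb Z^d$, and let $\tau(A)$ be the mean of $x\mapsto\operatorname{tr}A(x,x)$. Then $\tau$ is a trace. The position operators $X_j$ give commuting derivations $[X_j,\cdot]$, and $\tau([X_j,A])=0$. For a projection $P\in\mathcal A_N$, put
$$\operatorname{ch}(P)=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,\tau\big(P[X_{\pi(1)},P]\cdots[X_{\pi(4)},P]\big).$$
This is the pairing of $P$ with a cyclic cocycle [6, Chapter III]. It is therefore additive under direct sums, and $\operatorname{ch}(AB)=\operatorname{ch}(BA)$ whenever $A,B$ are rectangular matrices over $\mathcal A_1$ and both products are projections.

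For invertible self-adjoint $K\in\mathcal A_N$, let $\iota(K)=\operatorname{ch}(\chi_{(-\infty,0)}(K))$. It has four properties.

1. *It is locally constant in operator norm.* Nearby projections $P,P'$ are conjugated by $P'P+(1-P')(1-P)$.
2. *It is a congruence invariant:* $\iota(B^*KB)=\iota(K)$ for invertible $B\in\mathcal A_N$. The polar decomposition joins $B$ to a unitary through invertible elements of $\mathcal A_N$.
3. *It vanishes if $K$ is positive or commutes with all $X_j$.*
4. *It vanishes if $K$ has ULE.* Label the eigenfunctions with negative eigenvalue by distinct pairs $(m,i)\in\mathbb Z^d\times\{1,\dots,N'\}$, where $m$ is the center. Let $U$ send the basis vector $(m,i)$ to the corresponding eigenfunction, and unused basis vectors to zero. Then $U$ is a matrix over $\mathcal A_1$, $UU^*=\chi_{(-\infty,0)}(K)$, and $U^*U$ is diagonal.

We view $\ell^2(\mathbb Z^d)$ as $\ell^2(\mathbb Z^d)\otimes\mathbb C^{q^d}$ by grouping sites into period cells. By properties 1 and 4, it suffices to find a periodic $V$ such that $\Delta+V$ is invertible and $\iota(\Delta+V)\ne0$.

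*Step 2: a real matrix-valued example.* Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian unitary $4\times4$ matrices. The Wilson–Dirac operator $\mathcal D$ has the invertible symbol
$$\sum_{j=1}^4\Gamma_j\sin k_j+\Gamma_5\Big(3-\sum_{j=1}^4\cos k_j\Big).$$
The number $\iota(\mathcal D)$ is a nonzero multiple of the second Chern number of its negative eigenbundle. Up to sign, that Chern number is the degree of the normalized coefficient map $\mathbb T^4\to S^4$; see [27, Chapter 2]. The degree is $\pm1$, since $(0,0,0,0,-1)$ has the single preimage $k=0$, which is regular. So $\iota(\mathcal D)\ne0$.

Taking adjoints shows that $\operatorname{ch}$ is real, because reversing four symbols is an even permutation. The entrywise conjugate therefore satisfies $\iota(\bar{\mathcal D})=\iota(\mathcal D)$. The real symmetric operator
$$K=\begin{pmatrix}\operatorname{Re}\mathcal D&-\operatorname{Im}\mathcal D\\\operatorname{Im}\mathcal D&\operatorname{Re}\mathcal D\end{pmatrix},$$
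with real and imaginary parts taken entrywise, is conjugate to $\mathcal D\oplus\bar{\mathcal D}$ by a constant unitary. Hence $\iota(K)\ne0$.

*Step 3: changing the graph.* Regard $K$ as a quadratic form on a periodic weighted graph, and use the same letter for a vertex and its variable. We perform two moves, each one periodically.

*Subdivision* replaces an edge term $2auv$, $a\neq0$, by
$$2auv-a^{-1}(w-au-av)^2=2uw+2wv-au^2-av^2-a^{-1}w^2,$$
where $w$ is a new vertex. The edge becomes a path of two edges of weight $1$.

*Splitting* applies to a vertex $v$ that is not adjacent to its own translates. Divide its edges into two groups, so that they contribute $2v(\lambda_1+\lambda_2)$, with $\lambda_1,\lambda_2$ linear in the neighbors. Introduce new vertices $v',w$ and replace this term by
$$2v(\lambda_1+\lambda_2)+2(w-\lambda_2)(v+v')=2v\lambda_1-2v'\lambda_2+2wv+2wv'.$$

After either move, the new form is congruent to the direct sum of the old one and a constant invertible matrix. The change of variables and its inverse have finite range. So both moves preserve invertibility and $\iota$.

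Subdivide every edge once, and then split vertices until all degrees are at most $3$. By further subdivision, each edge can be replaced by a path of any length at least $2$ with all weights equal to $1$.

*Step 4: embedding in the lattice.* Draw the finite quotient graph in $\mathbb R^d/\mathbb Z^d$. Use simple polygonal arcs with axis-parallel segments, in the homotopy classes prescribed by the periodic graph. Since $d\ge3$, we can arrange that arcs meet only at common endpoints, which they leave in different directions.

Lift the drawing to $\mathbb R^d$ and replace each coordinate $x$ of each vertex and corner by $\lfloor qx\rfloor$. For large $q$, disjoint segments become lattice segments at distance at least $2$. The lattice points on the drawing then form a $q\mathbb Z^d$-periodic set $\mathcal G$ whose induced subgraph is a subdivision of our graph, with every edge subdivided. By Step 3, there is a periodic potential $V$ on $\mathcal G$ for which $K'=\Delta_{\mathcal G}+V$ is invertible and $\iota(K')\ne0$.

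Set $V=M$ outside $\mathcal G$. For large $M$, the Schur complement formula shows that $\Delta+V$ is congruent in $\mathcal A_{q^d}$ to
$$\big(K'+O(M^{-1})\big)\oplus(\Delta_{\mathcal G^c}+M).$$
By properties 1–3, $\Delta+V$ is invertible and $\iota(\Delta+V)=\iota(K')\ne0$. □

## 4 Spectral Types across the Hull

Problems 2 and 3 of [16] ask whether the spectral type of a limit-periodic family is always independent of $\omega$, and whether it is always pure. The first question also appears in [9]. Both answers are negative. In this section $\Omega=\mathbb Z_2$ is the group of $2$-adic integers and $T\omega=\omega+1$. We identify locally constant functions with sequences whose period is a power of $2$.

We use the theorem of Last and Simon [24] that, for minimal $T$ and continuous $g$, the absolutely continuous spectrum of $H_{g,\omega}$ is the same for every $\omega$.

### 4.1 Dependence on the Phase

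**Theorem 4.1** (Phase Dependence)**.** *There are $g\in C(\mathbb Z_2,\mathbb R)$ of arbitrarily small norm with the following properties. For Haar almost every $\omega$, $H_{g,\omega}$ has pure point spectrum with exponentially decaying eigenfunctions. For a dense $G_\delta$ set of $\omega$, it has purely singular continuous spectrum.*

*Proof.* We repeat the construction with even functions. Fix a small $\varepsilon$ and put $\gamma=\varepsilon^2/10$. Proposition 2.10, with $f=0$ and $\kappa=\frac15$, gives a periodic $g_0$ with $\|g_0\|_\infty\le\varepsilon$ and $(2\gamma,\rho)$-growth on $[-3,3]$. We take $\rho\le\varepsilon$ so small that $C_0\alpha^{-1}\rho^\alpha<\gamma$.

For a power $q$ of $2$, let $f_0$ be the even $q$-periodic sequence that agrees with $g_0$ on $[0,q/2]$. Any $\Lambda$ can be cut into at most $2|\Lambda|/q+2$ pieces, each carrying a word of $g_0$ or its mirror image. By Lemma 1.2, $f_0$ has $(\gamma,\rho)$-growth if $q$ is large.

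Let $R_k,r_k$ be as in (2.1). Given an even periodic $f_k$, choose a period $q_k\ge2R_k$ that is a power of $2$. Apply Lemma 2.4 with size $r_k$ on each interval $(jR_k,(j+1)R_k)\subset(0,q_k/2)$, and leave the multiples of $R_k$ unchanged. Extend evenly and $q_k$-periodically to define $f_{k+1}$. As in Proposition 2.5, the even function $g=\lim f_k$ satisfies $\|g-f_0\|_\infty\le\rho$. At phase $\omega$ it has
$$\operatorname{sep}(J)\ge\rho R_k^{-72}\qquad\text{whenever }(\omega+J)\cap R_k\mathbb Z_2=\emptyset.$$

An interval of at most $R_k$ sites contains at most one $n$ with $\omega+n\in R_k\mathbb Z_2$. So every potential in the family is weakly $\rho$-separated.

By the Borel–Cantelli lemma, for almost every $\omega$ the set $\omega+[-R_{k-1},R_{k-1}]$ misses $R_k\mathbb Z_2$ for all large $k$. For $R_{k-2}<n\le R_{k-1}$, this gives $\operatorname{sep}([-n,n])\ge\rho R_k^{-72}\ge\rho n^{-288}$. Proposition 2.11(a) proves the first assertion. By [24], no $H_{g,\omega}$ has absolutely continuous spectrum.

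Jitomirskaya and Simon [21] proved that, for an even almost periodic potential, a dense $G_\delta$ subset of the hull has no eigenvalues. The map from $\mathbb Z_2$ onto the hull is a continuous surjective homomorphism of compact groups, and hence is open. So this subset pulls back to a dense $G_\delta$ subset of $\mathbb Z_2$. □

### 4.2 Mixed Spectrum

**Theorem 4.2** (Mixed Spectrum)**.** *There is $g\in C(\mathbb Z_2,\mathbb R)$ such that every $H_{g,\omega}$ has nonempty absolutely continuous spectrum. At the same time, its spectrum in $[5,\infty)$ is nonempty and pure point, with uniformly localized eigenfunctions.*

*Proof.* Let $p$ be a large power of $2$ and $\rho=p^{-3}$. Put $f(n)=10$ if $p\mid n$ and $f(n)=0$ otherwise. Cutting out the multiples of $p$ leaves free intervals, whose eigenvalues lie in $[-2,2]$. On bounded sets, both $\Phi_\rho$ and its variation are $O(\log p)$. So for $E\in I=[5,13]$, Lemma 1.2 gives
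$$\operatorname{tr}\Phi_\rho(H^f_\Lambda-E)\ge|\Lambda|\log2-C(|\Lambda|/p+1)\log p.$$
For large $p$, therefore, $f$ has $(\frac12,\rho)$-growth on $I$, and $C_0\alpha^{-1}\rho^\alpha<\frac14$.

Construct $g=\lim f_k$ as in Proposition 2.5, using the marker set $2R_k\mathbb Z_2$ at step $k$. Every $H_{g,\omega}$ has spectrum inside $[-3,13]$ and a diagonal entry larger than $9$. Proposition 2.11(b) thus gives the assertion about $[5,\infty)$.

For the absolutely continuous part we use the periodic approximants, in the spirit of Last [23]. The discriminant of $f$ at $E=2\cos\xi$ is
$$2\cos p\xi-10\,\frac{\sin p\xi}{\sin\xi}.$$
It equals $2$ at $\xi=\frac\pi2$ and $-2$ at $\xi=\frac\pi2+\frac\pi p$, and its $E$-derivative is $O(p)$ in between. Hence $\Sigma_0=\sigma(H^f)$ has Lebesgue measure at least $c/p$, with $c>0$ absolute.

The sequence $f_{k+1}$ has period at most $2pR_k$, so its spectrum $\Sigma_{k+1}$ has at most that many bands. Since $\Sigma_k$ lies in the closed $r_k$-neighborhood of $\Sigma_{k+1}$, we get, for all $k$ and large $p$,
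$$|\Sigma_k|\ge\frac cp-\sum_{j\ge0}4pR_jr_j\ge\frac cp-p\rho\ge\frac c{2p}.$$

The Lyapunov exponent of $f_k$ vanishes on $\Sigma_k$. By [2, Lemma 2.5], it converges in $L^1_{\mathrm{loc}}$ to the Lyapunov exponent $L$ of $g$. Thus, for every $\delta>0$, the set $\{E\in[-3,13]:L(E)\le\delta\}$ has measure at least $c/(2p)$. It follows that $\{L=0\}$ has positive measure. By the Ishii–Pastur–Kotani theorem, its essential closure is the absolutely continuous spectrum for almost every $\omega$. By [24], the same holds for every $\omega$. □

## 5 Open Problems

Theorems 2.1 and 3.3 leave two dimensions undecided.

***Problem 1.*** Is ULE dense among limit-periodic potentials on $\mathbb Z^2$ and on $\mathbb Z^3$?

The invariant of Section 3.3 needs four directions, and first Chern numbers vanish for real operators. On the other hand, our proof of Theorem 2.1 relies on transfer matrices and on cuts of bounded rank.

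***Problem 2.*** Is there a dense set of $f$ such that $\lambda f$ has ULE across the hull for every $\lambda\ne0$?

Finally, ULE forces a positive Lyapunov exponent, so our construction does not address Problem 4 of [16].

***Problem 3.*** Is there a dense set of $f$ with almost sure pure point spectrum and a Lyapunov exponent that vanishes on the spectrum?
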